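# A short proof of the directed landscape limit for random walks in random environment near the axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groisman, Ramírez, Saglietti and Zaninovich showed that the rescaled quenched log-probabilities of a planar random walk in random environment converge near the axis to the directed landscape. We give a short proof from two inputs: the classical strong approximation of a one-dimensional random walk, and the convergence of Brownian last passage percolation. We place the log-probability between two Brownian passage times with the same scaling limit. This gives compact convergence under $p>2$ moments, where $p>5$ was previously required. It needs no moment assumption on the vertical jump probabilities.

## 1. The theorem

Let $\omega(z,e)$ be the probability of a jump from $z\in\mathbb Z^2$ to its neighbour $z+e$. Let $P_{u,\omega}$ be the law of the resulting walk $(X_m)$ started at $u$. We assume:

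- **(A1)** The vectors $\omega(z,\cdot)$, $z\in\mathbb Z^2$, are i.i.d. under $\mathbb P$, and their entries are almost surely positive.
- **(A2)** $\mathbb E|\log\omega(0,e_1)|^p<\infty$ for some $p>2$.

Let $\mu\le 0$ and $\sigma^2$ be the mean and variance of $\log\omega(0,e_1)$. As in [GRSZ], the normalisation presupposes $\sigma>0$. For $b,c\in\mathbb R$ and $i,j\in\mathbb Z$, put $u=(\lfloor b\rfloor,i)$, $v=(\lfloor c\rfloor,j)$ and
$$
H(b,i;c,j)=\frac{\log P_{u,\omega}(X_{|v-u|_1}=v)-\mu|v-u|_1}{\sigma}.
$$

Fix $a>0$ and write
$$
k=n^a,\qquad h=n^{1/2}k^{-1/6},\qquad (x,s)_n=\big(sn+2xnk^{-1/3},\ \lfloor sk\rfloor\big).
$$
For any function $F(b,i;c,j)$, define its rescaling on $\mathbb R^4_\uparrow=\{(x,s;y,t):s<t\}$ by
$$
F_n(x,s;y,t)=h^{-1}F\big((x,s)_n;(y,t)_n\big)-2(t-s)k^{2/3}-2(y-x)k^{1/3}. \tag{1}
$$
Let $\mathcal L$ be the directed landscape, a random continuous function on $\mathbb R^4_\uparrow$ [DOV].

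**Theorem 1.** *Assume (A1) and (A2), and let $0<a<\frac37\left(1-\frac2p\right)$. Then $H_n\to\mathcal L$ in distribution, with respect to uniform convergence on compact subsets of $\mathbb R^4_\uparrow$.*

The main theorem of [GRSZ] (Theorem 1.1 there) has the same hypotheses and the same range of $a$. It asserts compact convergence for $p>5$, and the weaker hypograph convergence for $p>2$. Theorem 1 contains both assertions.

Our $H_n$ is the field $D_{n,a}$ of [GRSZ] with three misprints corrected. That paper prints $-\log P$ for $\log P$, calls $\sigma$ the variance, and omits the factor $2$ in the last term of (1). With the printed sign, $D_{n,a}(0,0;0,1)\to+\infty$. Our constants agree with those of [DOV] and [MZ].

### Previous work

Bodineau and Martin [BM] and Baik and Suidan [BS] proved Tracy–Widom limits near the axis for last passage percolation (LPP) with general weights. The range of $a$ above is that of [BM]. Auffinger, Baik and Corwin [ABC] treated directed polymers in thin rectangles. Barraquand and Corwin [BC] obtained Tracy–Widom fluctuations for the integrable Beta random walk. McKeown and Zhang [MZ] extended [BM] to the directed landscape, in the hypograph sense for $p>2$ and compactly for $p>5$.

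The only earlier proof I know of the landscape limit for the walk is that of [GRSZ], which rests on [MZ]. Its steps are:

1. Compare the walk with an edge-weighted LPP model [GRSZ, Lemma 2.1].
2. Compare that model with vertex-weighted LPP [GRSZ, Lemma 2.3].
3. Compare vertex-weighted LPP with LPP across random walks [MZ].
4. Use strong approximation to show that the multi-path passage times across these walks converge to the Airy line ensemble [MZ].
5. Deduce hypograph convergence from the general theory of Dauvergne and Virág [DV, Theorems 1.14 and 1.16].
6. Upgrade to compact convergence by a moment estimate, a truncation and [DV, Theorem 1.17]. This step requires $p>5$.

### What is new

**A simpler proof.** We replace these six steps by one two-sided inequality (Proposition 2) and an elementary squeeze (Lemma 3). No result of [GRSZ], [MZ], [DV], [BM] or [BS] is used. Our two inputs, stated in Section 2, are also inputs to the earlier proof.

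**Compact convergence for all $p>2$.** The inequality is uniform in the endpoints, so no further regularity estimate is needed.

**No vertical moments.** The proof of [GRSZ, Lemma 2.3] uses $\mathbb E|\log\omega(0,e_2)|^p<\infty$, which does not follow from (A1) and (A2). The lemma itself fails when $\mathbb E|\log\omega(0,e_2)|=\infty$, as the endpoints $0$ and $e_2$ show. We prove the theorem under the stated hypotheses by shearing the Brownian environment, which leaves room to avoid unlikely vertical steps.

The row-by-row coupling and its error bound follow Glynn and Whitt [GW] and [BM]. The use of Sakhanenko's form of the coupling follows [MZ]. Bounding a sum over paths by the number of paths times the largest term is standard and is also used in [GRSZ]. Lemma 3 is folklore.

## 2. The two inputs

Throughout, $C$ denotes a constant that depends only on $p$ and the law of $\omega(0,\cdot)$.

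**Input A** (Sakhanenko [S]; see [Z, Theorem 6]). *Let $S$ be a random walk from $0$ with i.i.d. steps of mean $0$, variance $1$ and finite $p$-th moment, where $p>2$. For each $m\geq1$ it can be coupled with a standard Brownian motion $B$ so that*
$$
\mathbb E\max_{z=0,\dots,m}|S(z)-B(z)|^p\le C_0m,
$$
*where $C_0$ depends only on $p$ and the step law.*

Let $(B_r)_{r\in\mathbb Z}$ be independent two-sided standard Brownian motions. Only their increments will matter. For $b\le c$ and $i\le j$, the Brownian last passage time is
$$
L(b,i;c,j)=\max_{b=\tau_i\le\dots\le\tau_{j+1}=c}\ \sum_{r=i}^j\big[B_r(\tau_{r+1})-B_r(\tau_r)\big].
$$
For $m\in\mathbb N$, put
$$
\Lambda_m(x,s;y,t)=m^{1/6}L\big(s+2xm^{-1/3},\lfloor sm\rfloor;\ t+2ym^{-1/3},\lfloor tm\rfloor\big)-2(t-s)m^{2/3}-2(y-x)m^{1/3}.
$$

**Input B** (Dauvergne, Ortmann and Virág [DOV, Theorem 1.5]). *Copies of the $\Lambda_m$ can be coupled with $\mathcal L$ so that $\sup_K|\Lambda_m-\mathcal L|\to0$ in probability for every compact $K\subset\mathbb R^4_\uparrow$.*

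We write $\Rightarrow$ for convergence in distribution in the supremum norm on a given compact set $K$. Each field we use is uniformly continuous on the cells of a finite deterministic partition of $K$. So these countably many fields take values in one separable Banach space of bounded functions, and the usual theory of weak convergence applies.

To restate Input B in the scaling (1), take $m=\lfloor k\rfloor$ and $\rho=k/m\to1$. Brownian scaling by the factor $n/\rho$ gives, as processes,
$$
L_n(x,s;y,t)\overset d=\rho^{-1/3}\Lambda_m(\rho^{2/3}x,\rho s;\rho^{2/3}y,\rho t).
$$
Since $\mathcal L$ is uniformly continuous on a compact neighbourhood of $K$, it follows that
$$
L_n\circ\theta_n\Rightarrow\mathcal L\quad\text{on }K \tag{2}
$$
for any deterministic maps $\theta_n:K\to\mathbb R^4_\uparrow$ that converge uniformly to the identity.

## 3. The two-sided inequality

For an integer $\ell\geq1$, let $\widetilde L$ be the last passage time across the sheared family
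$$
\widetilde B_r(\tau)=B_r(\tau+r\ell).
$$
The $B_r$ are independent and have stationary increments, so $\widetilde L$ has the same law as $L$.

**Proposition 2.** *Let $1\le M\le N$ be integers with $N\ge2$, and let $\ell=\lceil3\log_2N\rceil$. One can couple $\omega$ with $(B_r)$ and a random variable $\mathcal E\ge0$ satisfying*
$$
\mathbb E\,\mathcal E\le CMN^{1/p}\log N
$$
*so that, with probability at least $1-9/N$,*
$$
\widetilde L\big(b-i\ell,\,i;\ c-(j+1)\ell,\,j\big)-\mathcal E\ \le\ H(b,i;c,j)\ \le\ L(b,i;c,j)+\mathcal E \tag{3}
$$
*for all integers $-M\le i\le j\le M$ and all $b,c\in[-N,N]$ with $c-b\ge(j-i+1)\ell$.*

**Proof.** *The coupling.* The walks
$$
S_r(z)=\sum_{w=-N}^{z-1}\frac{\log\omega((w,r),e_1)-\mu}{\sigma},\qquad z=-N,\dots,N,
$$
are independent for different $r$. Apply Input A independently in each row, with $m=2N$ and time origin $-N$, to obtain independent Brownian motions $B_r$. Set
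$$
\Delta_r=\max\big\{|S_r(z)-B_r(w)|:\ z\in\mathbb Z,\ |z|\le N,\ w\in\mathbb R,\ |w-z|\le2\ell\big\}.
$$
Each of the $2N+1$ oscillations $\max_{|w-z|\le2\ell}|B_r(w)-B_r(z)|$ has $p$-th moment at most $C\ell^{p/2}$. Summing these bounds and using Input A gives $\mathbb E\Delta_r^p\le CN\ell^{p/2}$.

By (A1), there is $\delta\in(0,1)$ with $\mathbb P(\omega(0,e_2)\ge\delta)\ge\frac12$. Define
$$
\mathcal E=2\sum_{|r|\le M}\Delta_r+\frac{2M}{\sigma}\Big(|\mu|+\log\frac{2N+1}{\delta}\Big).
$$
The bound on $\mathbb E\,\mathcal E$ follows from Jensen's inequality.

*The upper bound.* A walk from $u=(\lfloor b\rfloor,i)$ that reaches $v=(\lfloor c\rfloor,j)$ in $|v-u|_1$ steps moves only right and up. Its path is described by integers
$$
\lfloor b\rfloor=z_i\le z_{i+1}\le\dots\le z_{j+1}=\lfloor c\rfloor,
$$
where it runs along row $r$ from $z_r$ to $z_{r+1}$. Therefore
$$
e^{\sigma H(b,i;c,j)}=e^{|\mu|(j-i)}\sum_{(z_r)}\exp\Big(\sigma\sum_{r=i}^j\big[S_r(z_{r+1})-S_r(z_r)\big]\Big)\prod_{r=i+1}^j\omega\big((z_r,r-1),e_2\big). \tag{4}
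$$
The sum has at most $(2N+1)^{2M}$ terms. In each term the product is at most $1$, and the sum of increments is at most $L(b,i;c,j)+2\sum_{r=i}^j\Delta_r$. This proves the upper bound in (3).

*The lower bound.* Call a site $z\in\mathbb Z^2$ *good* if $\omega(z,e_2)\ge\delta$. Outside an event of probability at most
$$
(2N+1)(2M+1)2^{-\ell}\le 9/N,
$$
every horizontal run of $\ell$ sites with left end in $[-N,N]\times[-M,M]$ contains a good site. Assume that this holds.

Let $\tau_i\le\dots\le\tau_{j+1}$ attain the value of $\widetilde L$ in (3), and put $w_r=\tau_r+r\ell$. Then
$$
w_i=b,\qquad w_{j+1}=c,\qquad w_{r+1}\ge w_r+\ell,
$$
and that value of $\widetilde L$ equals
$$
\sum_{r=i}^j\big[B_r(w_{r+1}-\ell)-B_r(w_r)\big]. \tag{5}
$$
Put $z_i=\lfloor b\rfloor$ and $z_{j+1}=\lfloor c\rfloor$. For $i<r\le j$, choose $z_r\in\{\lfloor w_r\rfloor,\dots,\lfloor w_r\rfloor+\ell-1\}$ so that $(z_r,r-1)$ is good. These choices are automatically ordered:
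$$
z_r<\lfloor w_r\rfloor+\ell\le\lfloor w_{r+1}\rfloor\le z_{r+1}.
$$
They therefore index a term of (4), whose product is at least $\delta^{2M}$.

Moreover, $|z_r-w_r|\le\ell$ and $|z_{r+1}-(w_{r+1}-\ell)|\le2\ell$. So the sum of increments in this term is at least (5) minus $2\sum_{r=i}^j\Delta_r$. Keeping only this term of (4) proves the lower bound. ∎

## 4. Proof of Theorem 1

**Lemma 3.** *Let $Z$ be a random continuous function on a compact set $K$. Suppose that $U_n\Rightarrow Z$, $V_n\Rightarrow Z$ and $\mathbb P(U_n\le Y_n\le V_n\text{ on }K)\to1$. Then $Y_n\Rightarrow Z$.*

**Proof.** The pairs $(U_n,V_n)$ are tight. In any subsequential limit $(U,V)$, both coordinates have the law of $Z$, and $U\le V$ almost surely by the portmanteau theorem. For each $q\in K$, the variable $\arctan V(q)-\arctan U(q)$ is then nonnegative with mean zero, so it vanishes almost surely. By continuity, $U=V$ almost surely. Hence $\sup_K|V_n-U_n|\to0$ in probability, and so $\sup_K|V_n-Y_n|\to0$ in probability. ∎

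**Proof of Theorem 1.** Fix a compact $K\subset\mathbb R^4_\uparrow$ and an integer $R$ with $|s|,|t|\le R-1$ on $K$. Apply Proposition 2 with $N=Rn$ and $M=\lceil Rk\rceil$, at the points
$$
(b,i)=(x,s)_n,\qquad (c,j)=(y,t)_n.
$$
For large $n$ its conditions hold throughout $K$. Indeed, these points lie in $[-N,N]\times[-M,M]$, and $c-b$ is at least a positive multiple of $n$, while $(j-i+1)\ell=O(k\log n)$.

The endpoints on the left of (3) are $(x',s)_n$ and $(y',t)_n$, where
$$
x'=x-\frac{i\ell k^{1/3}}{2n},\qquad y'=y-\frac{(j+1)\ell k^{1/3}}{2n}.
$$
Put $\theta_n(x,s;y,t)=(x',s;y',t)$. Since $a<3/5$,
$$
\eta_n:=2k^{1/3}\sup_K\big(|x'-x|+|y'-y|\big)=O\big(k^{5/3}n^{-1}\log n\big)\to0.
$$
In particular, $\theta_n$ converges uniformly to the identity. Rescaling (3) as in (1) gives, with probability tending to one,
$$
\widetilde L_n\circ\theta_n-\eta_n-\frac{\mathcal E}{h}\ \le\ H_n\ \le\ L_n+\frac{\mathcal E}{h}\qquad\text{on }K. \tag{6}
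$$
Finally,
$$
\frac{\mathbb E\,\mathcal E}{h}=O\Big(n^{\frac{7a}{6}+\frac1p-\frac12}\log n\Big)\to0,
$$
because the exponent is negative exactly when $a<\frac37(1-\frac2p)$. Since $\widetilde L$ has the law of $L$, (2) shows that both outer members of (6) converge in distribution to $\mathcal L$. Lemma 3 gives $H_n\Rightarrow\mathcal L$ on $K$. ∎

**Remark.** The shear and Lemma 3 serve only to avoid the additional assumption $\mathbb E|\log\omega(0,e_2)|^p<\infty$. Under that assumption, take a maximiser $(\tau_r)$ for $L$ itself and keep the term $z_r=\lfloor\tau_r\rfloor$ of (4). This gives
$$
|H-L|\le\mathcal E+\sigma^{-1}\sum_{|r|\le M}\max_{|z|\le N}\big|\log\omega((z,r),e_2)\big|.
$$
The last term has mean at most $CMN^{1/p}$, so the theorem then follows directly from (2).

## 5. The one-point limits

We also recover Theorem 1.2 of [GRSZ]. This section is not needed for Theorem 1. Put
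$$
G(n,m)=\frac{\log P_{0,\omega}(X_{n+m}=(n,m))-n\mu}{\sigma}=H(0,0;n,m)+\frac{m\mu}{\sigma}.
$$
Let $\lambda_m$ be the largest eigenvalue of an $m\times m$ GUE matrix with entries of variance one. We use three standard facts:

- $L(0,0;T,m)\overset d=\sqrt T\,\lambda_{m+1}$ [Ba, GTW].
- $m^{1/6}(\lambda_m-2\sqrt m)$ converges in distribution to $\mathrm{TW}_{\mathrm{GUE}}$ [TW].
- $\mathcal L(0,0;0,1)$ has the law $\mathrm{TW}_{\mathrm{GUE}}$ [DOV].

**Corollary 4.** *Under (A1) and (A2), the following limits hold in distribution as $n\to\infty$.*

*(i) If $0<a<\frac37(1-\frac2p)$, then*
$$
\frac{G(n,\lfloor n^a\rfloor)-2n^{(1+a)/2}}{n^{1/2-a/6}}\to\mathrm{TW}_{\mathrm{GUE}}.
$$

*(ii) For fixed $m\ge1$, $G(n,m)/\sqrt n\to\lambda_{m+1}$.*

*(iii) If $0<a<\frac12-\frac1p$, then*
$$
\frac{G(n,\lfloor n^a\rfloor)-2n^{(1+a)/2}}{\sqrt n}\to0.
$$

The centring here is $n\mu\le0$, where [GRSZ] prints $nI_q(e_1)$ with $I_q\ge0$ the quenched rate function. In (ii) we have also restored a factor $\sigma$ and corrected the index, since the path visits $m+1$ rows.

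**Proof.** Part (i) is Theorem 1 at $(0,0;0,1)$, since $k=o(h)$.

For (ii) and (iii), apply Proposition 2 with $N=n$ and $M=m$, where $m=\lfloor n^a\rfloor$ in (iii). In both cases $mn^{1/p}\log n=o(\sqrt n)$. So, with probability tending to one,
$$
\sqrt{1-(m+1)\ell/n}\;\lambda'-o_{\mathbb P}(1)\ \le\ \frac{G(n,m)}{\sqrt n}\ \le\ \lambda''+o_{\mathbb P}(1),
$$
where $\lambda'$ and $\lambda''$ both have the law of $\lambda_{m+1}$. Part (ii) follows from Lemma 3 with $K$ a single point. In (iii), $\lambda_{m+1}-2n^{a/2}\to0$ in probability and $m^{3/2}\ell/n\to0$. Both bounds therefore equal $2n^{a/2}+o_{\mathbb P}(1)$. ∎

## References

[ABC] A. Auffinger, J. Baik, I. Corwin, *Universality for directed polymers in thin rectangles*, arXiv:1204.4445.

[Ba] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001), 256–274.

[BC] G. Barraquand, I. Corwin, *Random-walk in Beta-distributed random environment*, Probab. Theory Related Fields 167 (2017), 1057–1116.

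[BM] T. Bodineau, J. B. Martin, *A universality property for last-passage percolation paths close to the axis*, Electron. Commun. Probab. 10 (2005), 105–112.

[BS] J. Baik, T. Suidan, *A GUE central limit theorem and universality of directed first and last passage site percolation*, Int. Math. Res. Not. 2005, no. 6.

[DOV] D. Dauvergne, J. Ortmann, B. Virág, *The directed landscape*, Acta Math. 229 (2022), 201–285.

[DV] D. Dauvergne, B. Virág, *The scaling limit of the longest increasing subsequence*, arXiv:2104.08210. Theorem numbers are as cited in [MZ].

[GRSZ] P. Groisman, A. F. Ramírez, S. Saglietti, S. Zaninovich, *A universality property for large deviations of RWRE close to the axis*, arXiv:2601.19024.

[GTW] J. Gravner, C. A. Tracy, H. Widom, *Limit theorems for height fluctuations in a class of discrete space and time growth models*, J. Stat. Phys. 102 (2001), 1085–1132.

[GW] P. W. Glynn, W. Whitt, *Departures from many queues in series*, Ann. Appl. Probab. 1 (1991), 546–572.

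[MZ] S. McKeown, X. Zhang, *Near-the-axis universality in last passage percolation*, arXiv:2509.25059.

[S] A. I. Sakhanenko, *Estimates in an invariance principle* (in Russian), Trudy Inst. Mat. 5 (1985), 27–44.

[TW] C. A. Tracy, H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994), 151–174.

[Z] A. Yu. Zaitsev, *The accuracy of strong Gaussian approximation for sums of independent random vectors*, Russian Math. Surveys 68 (2013), 721–761.
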